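# Periodicity of the complete asymptotic expansion for the generalised sine kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Kitanine, Kozlowski, Maillet, Slavnov and Terras that the complete asymptotic expansion of the Fredholm determinant of the generalised sine kernel is the sum of one series over all integer shifts of the exponent $\nu$. The data need only be smooth, the coupling constant need not be small, and the symbol may have jumps and zeros inside the interval. We also obtain the complete Fisher–Hartwig expansion of Toeplitz determinants, degenerate cases included.

## 1 Introduction

The Fredholm determinant $\det[I+\gamma S]$ of the sine kernel
$$S(\lambda,\mu)=\frac{\sin\frac x2(\lambda-\mu)}{\pi(\lambda-\mu)}$$
generates the counting statistics of bulk eigenvalues of random matrices and of free fermions. For $\gamma\ne-1$, its large $x$ behaviour is governed by $\nu=\frac i{2\pi}\log(1+\gamma)$. The leading term goes back to Basor and Widom [1]. McCoy and Tang [2] derived oscillating corrections from the fifth Painlevé equation.

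In 2008, Kitanine, Kozlowski, Maillet, Slavnov and Terras [3] studied the generalised sine kernel (GSK) $V=\gamma\sqrt{F(\lambda)F(\mu)}\,K(\lambda,\mu)$ on $[-q,q]$, where
$$K(\lambda,\mu)=\frac{e_+(\lambda)e_-(\mu)-e_-(\lambda)e_+(\mu)}{2\pi i(\lambda-\mu)},\qquad e_\pm=e^{\pm(ixp+g)/2}.$$
For holomorphic $p,g,F$ with $|\gamma F|<1$, they proved that $\det[I+V]=\mathcal D[\nu](1+o(1))$. Here $\mathcal D$ is an explicit functional of $\nu=\frac i{2\pi}\log(1+\gamma F)$. The determinant is invariant under $\nu\to\nu+1$, but $\mathcal D$ is not. They found that the first oscillating corrections are $\mathcal D[\nu\pm1]$, and conjectured that the whole expansion is the sum of its non-oscillating part over all integer shifts of $\nu$.

Kozlowski [4] then established the general form of the harmonics for holomorphic data with $|\Re\nu(\pm q)|<1/2$. Ivanov, Abanov and Cheianov [5] checked the periodicity to fifteenth order for the pure sine kernel. Ivanov and Abanov [6] checked a lattice version and asked whether it holds for other Toeplitz determinants.

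This article proves the conjecture and extends it to symbols with Fisher–Hartwig singularities. We use the Riemann–Hilbert problem (RHP) only when the jumps of $\log(1+\gamma F)$ are small. For arbitrary jumps we prove a crude bound of polynomial size. Because the expansion is complete, the three circles theorem carries it from small jumps to all jumps. Once it is known for every determination of the logarithm, periodicity follows.

Section 2 states the results. Sections 3–5 solve the RHP, and Section 6 deduces the expansion for small jumps. Section 7 treats arbitrary jumps, and Section 8 treats Toeplitz determinants. The appendices contain the special functions and the continuation lemma.

## 2 Problem to solve and main results

### 2.1 Assumptions and notations

Throughout, $p,g\in C^\infty([-q,q])$ and $p$ is real with $p'>0$. The symbol $w=1+\gamma F$ is extended by $1$ outside $[-q,q]$, and $\phi=w-1$. We write $Z[w]=\det[I+V]$. This is the Fredholm series of $K$ for the measure $\phi\,d\lambda$, and it is defined whenever $\phi\in L^1$.

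Fix points $-q=a_1<\dots<a_r=q$ and exponents with $\Re\alpha_j>-1/2$ and $\alpha_1=\alpha_r=0$. Choose real $h_j\in C_c^\infty(\mathbb R)$, supported in disjoint intervals, with $h_j=1$ near $a_j$. Let $\mathcal X$ be the space of functions that vanish outside $[-q,q]$ and are smooth on each $(a_k,a_{k+1})$ up to its endpoints. We consider symbols $w=e^\ell$ with
$$\ell\in\mathcal L=\ell^\circ+\mathcal X,\qquad \ell^\circ=\sum_j2\alpha_jh_j\log|\lambda-a_j|.$$
A set is *bounded* if it is bounded in every piecewise $C^k$ norm. A functional is *entire* if it is holomorphic on every finite-dimensional affine subspace.

Near $a_j$ we have $\ell=2\alpha_j\log|\lambda-a_j|+s_j^\pm(\lambda)$ for $\pm(\lambda-a_j)>0$, with smooth $s_j^\pm$. Put
$$\beta_j(\lambda)=\frac{s_j^-(\lambda)-s_j^+(\lambda)}{2\pi i},\qquad A_j(\lambda)=\alpha_j+\beta_j(\lambda),\qquad B_j(\lambda)=\alpha_j-\beta_j(\lambda).$$
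Without an argument, these symbols denote the values at $a_j$.

The logarithms of $w$ in $\mathcal L$ are the functions $\ell+2\pi in$, where $n$ runs over the lattice $\Lambda$ of integer-valued elements of $\mathcal X$. Such a shift adds $m_j=n(a_j-0)-n(a_j+0)$ to $\beta_j$. We identify $n$ with $m\in\mathbb Z^r$, $\sum m_j=0$, and put $|m|=\sum|m_j|$.

With $\hat\ell(k)=\int\ell\,e^{-ik\lambda}d\lambda$, define
$$\langle\ell\rangle=\frac1{2\pi}\int\ell p',\qquad \tau[\ell]=\sum_jA_jB_j,$$
$$\mathcal E[\ell]=\lim_{\epsilon\downarrow0}\Big\{\frac1{4\pi^2}\int_0^\infty k\,\hat\ell(k)\hat\ell(-k)e^{-\epsilon k}dk+\tau[\ell]\log\epsilon\Big\}.$$
The limit exists. Indeed, as $k\to+\infty$, we have $\hat\ell(k)=-\frac{2\pi}k\sum A_je^{-ika_j}+O(k^{-2})$ and $\hat\ell(-k)=-\frac{2\pi}k\sum B_je^{ika_j}+O(k^{-2})$. Finally, with $G$ the Barnes function,
$$\mathcal B_0[\ell]=e^{\mathcal E[\ell]+\frac1{2\pi i}\int\ell g'}\prod_jp'(a_j)^{A_jB_j}\frac{G(1+A_j)G(1+B_j)}{G(1+2\alpha_j)},\qquad \mathcal D[\ell]=e^{x\langle\ell\rangle}x^{\tau[\ell]}\mathcal B_0[\ell].\tag{2.1}$$

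For $r=2$ and $\ell=-2\pi i\nu$, we write $\mathcal D[\nu]$ and $\nu_\pm=\nu(\pm q)$. The integral term in $\mathcal E$ is then $\iint\nu(\lambda)\nu(\mu)(\lambda-\mu+i\epsilon)^{-2}$. One integration by parts gives the functional of [3]:
$$\mathcal D[\nu]=\exp\Big\{-\int\nu\,(ixp'+g')+\frac12\iint\frac{\nu'(\lambda)\nu(\mu)-\nu(\lambda)\nu'(\mu)}{\lambda-\mu}\Big\}\prod_\pm\frac{G(1+\nu_\pm)G(1-\nu_\pm)}{(2qxp'(\pm q))^{\nu_\pm^2}}\,e^{\nu_\pm\int\frac{\nu_\pm-\nu(\mu)}{q\mp\mu}d\mu}.$$

### 2.2 The main results

**Theorem 2.1.** *Let $F\in C^\infty([-q,q])$ and $\gamma\in\mathbb C$ be such that $1+\gamma F$ has no zero. Let $\nu$ be any continuous determination of $\frac i{2\pi}\log(1+\gamma F)$. There are polynomials $C_k[\nu](X)$ of degree at most $k$, with $C_0=1$ and $\mathcal D[\nu]C_k[\nu]$ entire in $\nu$, such that for every $N$ and all large enough $M$,*
$$\det[I+V]=\sum_{|n|\le M}\mathcal D[\nu+n]\sum_{k=0}^M\frac{C_k[\nu+n](\log x)}{x^k}+O\big(x^{-N}\,|e^{-ix\int\nu p'}|\big).$$

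At a zero of $\mathcal D$, the product $\mathcal DC_k$ means its entire continuation. Theorem 2.1 is the case $r=2$ of the next result.

**Theorem 2.2.** *There are entire functionals $\mathcal B_k[\ell](X)$ on $\mathcal L$, polynomial of degree at most $k$ in $X$, with $\mathcal B_0$ given by (2.1), that have the following properties. Put*
$$\mathcal A_M[\ell]=e^{x\langle\ell\rangle}x^{\tau[\ell]}\sum_{k=0}^M\mathcal B_k[\ell](\log x)\,x^{-k}.$$

*(i) For every $N$ and all large enough $M$, uniformly on a given bounded subset of $\mathcal L$,*
$$Z[e^\ell]=\sum_{n\in\Lambda,\ |m|\le M}\mathcal A_M[\ell+2\pi in]+O\big(x^{-N}|e^{x\langle\ell\rangle}|\big).\tag{2.2}$$

*(ii) There is an entire functional $\mathcal Z[\ell]$, whose asymptotic series has the partial sums $\mathcal A_M[\ell]$, such that for every $x>0$*
$$Z[e^\ell]=\sum_{n\in\Lambda}\mathcal Z[\ell+2\pi in].$$
*This series converges absolutely.*

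*(iii) If every $\beta_j(\lambda)$ is constant near $a_j$, then $\mathcal B_k=\mathcal B_0C_k$, where $C_k$ is independent of $X$ and polynomial in $(\ell,g)$.*

An interior zero of order $k$ corresponds to $\alpha_j=k/2$. Hence, for holomorphic $F$, the theorem covers every $\gamma\in\mathbb C$ except the at most two values for which $1+\gamma F$ vanishes at an endpoint.

We now turn to Toeplitz determinants $D_x$, of integer size $x$. Fix distinct points $z_j\ne-1$ of the unit circle. Let $Q$ be smooth on the circle, $\Re\alpha_j>-1/2$, $\beta_j\in\mathbb C$, and
$$\ell(z)=Q(z)+\sum_j\big[A_j\log(1-z/z_j)+B_j\log(1-z_j/z)\big].\tag{2.3}$$
In terms of the Fourier coefficients $\hat\ell_k$, the Fisher–Hartwig expression is
$$\mathcal R[\ell]=e^{x\hat\ell_0+\mathcal E_{\mathbb T}[\ell]}\,x^{\tau[\ell]}\prod_j\frac{G(1+A_j)G(1+B_j)}{G(1+2\alpha_j)},$$
$$\mathcal E_{\mathbb T}[\ell]=\lim_{\epsilon\downarrow0}\Big\{\sum_{k\ge1}k\hat\ell_k\hat\ell_{-k}(1-\epsilon)^k+\tau[\ell]\log\epsilon\Big\}.$$
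Summing the series gives its usual product form. We shall use Ehrhardt's theorem [7], also stated in [8]:
$$D_x(e^\ell)=\mathcal R[\ell]\,(1+o(1))\qquad\text{if all }|\Re\beta_j|<1/2.\tag{2.4}$$

**Theorem 2.3.** *There are functionals $c_k[\ell]$, polynomial in $\ell$, with $c_0=1$, such that for every $\ell$ of the form (2.3), every $N$ and all large enough $M$,*
$$D_x(e^\ell)=\sum_{|m|\le M}\mathcal R[\ell+2\pi in]\sum_{k=0}^M\frac{c_k[\ell+2\pi in]}{x^k}+O\big(x^{-N}|e^{x\hat\ell_0}|\big).$$
*Here $n$ runs over the integer-valued step functions that vanish near $-1$ and jump only at the $z_j$.*

### 2.3 Comparison with known results

Theorem 2.1 is Conjecture 2.1 of [3], without the holomorphy and smallness assumptions made there. The non-oscillating part must be taken in the determinant itself and not in its logarithm, as the computations of [5] show.

The closest earlier result is [4], which treats a time-dependent kernel having the GSK as a limit. It identifies the leading coefficients of the harmonics $n=0,\pm1$. Theorem 2.1 identifies every coefficient of every harmonic. It also covers the switching values of $\Re\nu$, which are excluded in [4, 5].

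The pure sine kernel is isomonodromic. Fourier series for the fifth Painlevé tau function are studied in [9], and Nagoya and Nakagawa [10] recently obtained such a series at infinity by degenerating conformal blocks. Those methods do not concern general $F,p,g$. Leading asymptotics for the GSK on the whole line appear in [11] and, with simple real zeros allowed, in [12]. The case $\gamma F\equiv-1$ has a different nature and is treated in [13].

For Toeplitz determinants, Deift, Its and Krasovsky [8] proved the Basor–Tracy conjecture, which gives the dominant terms when these are non-degenerate. Theorem 2.3 gives all terms with no such condition. The complete form was conjectured in [6, 14].

Sections 3–5 adapt known tools. These are the RHP of [15], the steepest descent method [16], the differential identity and variable-exponent parametrix of [3], the treatment of root singularities in [8, 14], and the recursion of [17, 5]. Analytic continuation in the exponents has been used before for leading terms, for instance in [7]. To our knowledge, its use for complete expansions in Section 7 is new.

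## 3 The initial Riemann–Hilbert problem

Put $\mathbf e=(e_+,e_-)^T$, $E=e_+^2$ and $\mathbf u\wedge\mathbf v=u_1v_2-u_2v_1$. When $Z\ne0$, let $\mathbf f=(I+K\phi)^{-1}\mathbf e$ and $R=(I+K\phi)^{-1}K$. Then $(I+K\phi)^{-1}=I-R\phi$ and, by [15],
$$R(\lambda,\mu)=\frac{\mathbf f(\lambda)\wedge\mathbf f(\mu)}{2\pi i(\lambda-\mu)}.\tag{3.1}$$
A variation $\delta K$ of the kernel, or a variation $\delta\ell=v$ of the logarithm, gives respectively
$$\delta\log Z=\operatorname{tr}[(I-R\phi)\,\delta K\,\phi],\qquad \delta\log Z=\int v\,w\,R(\lambda,\lambda)\,d\lambda.\tag{3.2}$$
Fix $\kappa\in(0,1)$ with $\kappa>-2\Re\alpha_j$ for all $j$.

**Lemma 3.1.** *Let $p,g,h$ be holomorphic near $[-q,q]$. Suppose that a $2\times2$ matrix $\chi$ satisfies the following conditions:*

- *$\chi$ is holomorphic off $[-q,q]$, $\det\chi=1$ and $\chi(\infty)=I$;*
- *$\chi=O(|\lambda-a_j|^{-\kappa})$ at $a_j$, and $\chi\mathbf e$ is holomorphic near $[-q,q]$;*
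- *$\chi_+=\chi_-J$ between the $a_j$, where $J=\begin{pmatrix}w&-\phi E\\ \phi/E&2-w\end{pmatrix}$.*

*Then $Z\neq0$ and $\mathbf f=\chi\mathbf e$. Moreover, the variation $\delta\log E=h$ gives*
$$\delta\log Z=\frac1{4\pi i}\oint h\operatorname{tr}(\chi'\sigma_3\chi^{-1})\,dz,\tag{3.3}$$
*where the contour encircles $[-q,q]$ anticlockwise.*

*Proof.* Write $\mathbf f$ for $\chi\mathbf e$. Since $J\mathbf y=\mathbf y+\phi\,(\mathbf y\wedge\mathbf e)\mathbf e$, Liouville's theorem gives
$$\chi(z)\mathbf y=\mathbf y-\frac1{2\pi i}\int\frac{\mathbf y\wedge\mathbf e(\mu)}{z-\mu}\,\mathbf f(\mu)\phi(\mu)\,d\mu.\tag{3.4}$$
Hence $(I+K\phi)\mathbf f=\mathbf e$. By partial fractions,
$$(I+K\phi)\frac{\mathbf f}{z-\cdot}=\frac{\chi(z)\mathbf e}{z-\cdot}.\tag{3.5}$$
Take the wedge product with $\mathbf f(z)=\chi(z)\mathbf e(z)$ and let $z$ tend to the real axis. The kernel (3.1) then solves $(I+K\phi)R=K$. Thus $I+K\phi$ is onto, and so invertible.

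Next,
$$\delta K(\lambda,\mu)=\frac1{4\pi i}\oint h(z)\,\frac{\sigma_3\mathbf e(\lambda)\wedge\mathbf e(\mu)}{2\pi i(z-\lambda)(z-\mu)}\,dz.$$
By (3.2) and (3.5),
$$\delta\log Z=\frac1{4\pi i}\oint h(z)\int\frac{\sigma_3\chi(z)^{-1}\mathbf f(\mu)\wedge\mathbf e(\mu)}{2\pi i(z-\mu)^2}\,\phi(\mu)\,d\mu\,dz.$$
By (3.4), the inner integral is $\operatorname{tr}(\chi'\sigma_3\chi^{-1})$. ∎

## 4 Transformations of the RHP

In Sections 4–6 we assume that
$$b=\max_j|\Re\beta_j|\le1/24.$$
We put $\rho=x^{-2/3}$ and $d(\lambda)=\min_j|\lambda-a_j|$. In Sections 4 and 5, estimates are uniform for $\ell,g,p$ in bounded sets with $p'$ bounded below.

### 4.1 Holomorphic approximation of the data

On $(a_k,a_{k+1})$, write $\ell=\sum_j2\alpha_j\log|\lambda-a_j|+\ell_k$. Extend $\ell_k$, $g$ and $p-\lambda$ to elements of $C_c^\infty(\mathbb R)$, keeping $p'>0$. Convolve each of them with $\rho^{-1}\psi(\cdot/\rho)$, where $\hat\psi\in C_c^\infty$ is real, even and equal to $1$ near $0$.

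On $\mathbb R$, this changes each function and its derivatives by $O(x^{-\infty})$. By Fourier inversion, the new functions are *tame* on $|\Im\lambda|\le10\rho$. This means that they are holomorphic and that each derivative is bounded independently of $x$. The new $p$ is real on $\mathbb R$, so
$$|E^{\pm1}|\le Ce^{-cx|\Im\lambda|}\qquad\text{for }0\le\pm\Im\lambda\le10\rho.$$
We work with these approximations, keeping the same notation, until Section 5.2.

### 4.2 Scalar factorisation

Let $\mathcal C(\lambda)=\frac1{2\pi i}\int\frac{\ell(\mu)d\mu}{\mu-\lambda}$. Put $\ell_\pm=\pm\mathcal C$ for $\pm\Im\lambda>0$, and $w_\pm=e^{\ell_\pm}$. These functions continue across the real axis away from the $a_j$, and $w=w_+w_-$.

With $\xi=\lambda-a_j$, the function $\ell-A_j(\lambda)\log(-i\xi)-B_j(\lambda)\log(i\xi)$ is tame near $a_j$. For a tame coefficient $A$, write $A(\mu)=A(\lambda)+[A(\mu)-A(\lambda)]$ under the Cauchy integral. The bracket contributes a tame function. Therefore
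$$\ell_+=A_j(\lambda)\log(-i\xi)+t_j^+,\qquad \ell_-=B_j(\lambda)\log(i\xi)+t_j^-,$$
with $t_j^\pm$ tame near $a_j$. In particular, $w_+$, $w_-$ and their inverses are $O(x^C)$ for $d\ge1/x$ in the strip. Also
$$(w_+/w_-)^{\pm1}=O(1+d^{-2b}).\tag{4.1}$$
We put $\mathbf s=(e_+/w_-,\ e_-/w_+)^T$.

### 4.3 Parametrix around $a_j$

In the disc $\Delta_j=\{|\xi|<\rho\}$, let $\zeta=x(p(\lambda)-p(a_j))$ and
$$\varrho_+=e^{t_j^+}(\zeta/\xi)^{-A_j(\lambda)},\qquad \varrho_-=e^{t_j^-}(\zeta/\xi)^{-B_j(\lambda)},\qquad \eta_j=e^{ixp(a_j)+g}\varrho_+/\varrho_-.$$
Thus $w_+=(-i\zeta)^{A_j(\lambda)}\varrho_+$ and $w_-=(i\zeta)^{B_j(\lambda)}\varrho_-$, with cuts along $\Re\zeta=0$. Up to a tame factor with tame inverse,
$$\eta_j=\omega_j\,x^{-2(\beta_j(\lambda)-\beta_j)},\qquad \omega_j=e^{ixp(a_j)}x^{-2\beta_j}.\tag{4.2}$$
Hence $\eta_j^{\pm1}=O(x^{2b})$ on $\Delta_j$.

With the matrix $\mathsf M$ and the entire vector $\boldsymbol\varphi$ of Appendix A, define
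$$\mathcal P_j=\operatorname{diag}(\eta_j,1)\,\mathsf M\big(\zeta;A_j(\lambda),B_j(\lambda)\big)\operatorname{diag}(\eta_j,1)^{-1}.$$
Then $\det\mathcal P_j=1$. By (A.3), the vector
$$\mathcal P_j\mathbf s=e_-\varrho_+^{-1}\operatorname{diag}(\eta_j,1)\,\boldsymbol\varphi(\zeta)\tag{4.3}$$
is holomorphic in $\Delta_j$.

On $\partial\Delta_j$, (A.1) gives $\mathcal P_j^{-1}\sim\sum_{l\ge0}W_{j,l}x^{-l}$ with $W_{j,0}=I$. The diagonal of $\xi^lW_{j,l}$ is tame. Its off-diagonal entries are tame multiples of $\eta_j$ and $\eta_j^{-1}$. Since $x\rho=x^{1/3}$ and $2b\le1/12$, we have $x^{-l}W_{j,l}=O(x^{-l/4})$ on $\partial\Delta_j$.

### 4.4 The transformation $\chi\to\Pi$

Let $\Omega$ be the union of the discs and the rectangle $|\Re\lambda|<q$, $|\Im\lambda|<\rho/2$. Put $Y=\mathcal P_j$ in $\Delta_j$ and $Y=I$ elsewhere. Define $\chi^0=e^{\mathcal C\sigma_3}$ outside $\Omega$. In the upper and lower halves of $\Omega$, define respectively
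$$\chi^0=Yw_+^{\sigma_3}\begin{pmatrix}1&(w^{-1}-1)E\\0&1\end{pmatrix},\qquad \chi^0=Yw_-^{-\sigma_3}\begin{pmatrix}1&0\\(w^{-1}-1)/E&1\end{pmatrix}.$$
Multiplying out shows that $\chi^0_+=\chi^0_-J$ and $\chi^0\mathbf e=Y\mathbf s$.

Let $\mathbf y_1,\mathbf y_2$ be the columns of $Y$. The columns of $\chi^0$ are
$$\big(w_+\mathbf y_1,\ \ e_+Y\mathbf s-Ew_+\mathbf y_1\big)\ \text{ above},\qquad \big(e_-Y\mathbf s-E^{-1}w_-\mathbf y_2,\ \ w_-\mathbf y_2\big)\ \text{ below}.$$
By (4.3) and Appendix A, they have no jump on $\Re\zeta=0$ and are $O(|\xi|^{-\kappa})$ at $a_j$.

It follows that $\chi=\Pi\chi^0$ satisfies the conditions of Lemma 3.1, provided that $\Pi(\infty)=I$ and $\Pi$ cancels the jumps of $\chi^0$ on $\partial\Omega\cup\bigcup\partial\Delta_j$. The triangular factors contribute $O(x^Ce^{-cx\rho})$ on $|\Im\lambda|\ge\rho/2$, and they are trivial where $w=1$. So the required jumps are
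$$\Pi_{\rm out}=\Pi_{\rm in}\mathcal P_j\,(I+O(x^{-\infty}))\quad\text{on }\partial\Delta_j,$$
and $I+O(x^{-\infty})$ on the horizontal sides of the rectangle.

## 5 Asymptotic solution of the RHP

### 5.1 Asymptotic expansion for $\Pi$

The jumps are $I+O(x^{-1/4})$ and have determinant $1$. The contour consists of finitely many circles and segments, so the $L^2$ norm of its Cauchy operator is bounded uniformly in $x$. Hence $\Pi$ exists for large $x$, and $\det\Pi=1$.

Define rational matrices by
$$\Pi^{(0)}=I,\qquad \Pi^{(k)}=-\sum_j\operatorname{pp}_{a_j}\sum_{l=1}^k\Pi^{(k-l)}W_{j,l},\tag{5.1}$$
where pp denotes the principal part. Let $\Pi_N=\sum_{k\le N}x^{-k}\Pi^{(k)}$ outside the discs. In $\Delta_j$, let $\Pi_N=\sum_{k\le N}x^{-k}\sum_{l=0}^k\Pi^{(k-l)}W_{j,l}$, which is holomorphic by (5.1).

By induction, $x^{-k}\Pi^{(k)}=O(x^{-k/4})$ outside the discs. Thus $\Pi\Pi_N^{-1}$ has jumps $I+O(x^{-(N+1)/4})$, and
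$$\Pi=\Pi_N+O(x^{-N/4}).\tag{5.2}$$
This holds at distance at least $\rho/4$ from the contour. It also holds throughout $|\Im\lambda|\le\rho/4$, where the jumps are holomorphic and the circles can be displaced.

By (4.2), the Laurent coefficient of $\xi^s$ in $W_{j,l}$ has degree at most $l+s$ in $\log x$. By induction, the coefficient of $\xi^s$ in $\Pi^{(k)}$ has degree at most $k+s$. Hence $\Pi^{(k)}$ has degree at most $k-1$ for $k\ge1$.

Each $W_{j,l}$ carries at most one factor $\omega_j^{\pm1}$, in an off-diagonal position. Writing $\omega^m=\prod\omega_j^{m_j}$, we obtain outside the discs
$$\operatorname{tr}(\Pi'\sigma_3\Pi^{-1})\sim\sum_{k\ge1}x^{-k}\sum_{|m|\le k,\ \sum m_j=0}T_{k,m}(\lambda;\log x)\,\omega^m.\tag{5.3}$$
Here $T_{k,m}$ is rational in $\lambda$, with poles at the $a_j$, and has degree at most $k-1$ in $\log x$. By (A.4),
$$T_{1,0}=-2i\sum_j\frac{A_jB_j}{p'(a_j)(\lambda-a_j)^2}.$$

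The $T_{k,m}$ involve only finitely many Taylor coefficients of $p,g,\beta_j(\lambda),t_j^\pm$ at the $a_j$. They therefore make sense for the original smooth data, and the approximation changes them by $O(x^{-\infty})$.

### 5.2 Estimates for the resolvent

Let $\varpi=\max(1,(xd)^{-\kappa/2})$.

**Proposition 5.1.** *For the original smooth data and large $x$, we have $Z\ne0$. On the real line, $\mathbf f$ and $R$ are $O(x^C)$, and*
$$|w^{1/2}\mathbf f|\le Cx^{3b}\varpi,\qquad |w(\lambda)w(\mu)|^{1/2}|R(\lambda,\mu)|\le Cx^{6b}\varpi(\lambda)\varpi(\mu)\min(x,|\lambda-\mu|^{-1}).\tag{5.4}$$
*For $\lambda\in[-q,q]$ with $d\ge2\rho$,*
$$wR(\lambda,\lambda)=\frac1{2\pi i}(ixp'+g'+\ell_+'-\ell_-')+O(x^{-1/6}/d).\tag{5.5}$$
*For a smooth variation $\delta\log E=h$,*
$$\delta\log Z\sim\frac1{2\pi i}\int\ell h'+\frac12\sum_{k,m}x^{-k}\omega^m\sum_j\operatorname{Res}_{a_j}(hT_{k,m}).\tag{5.6}$$
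*The residues use the Taylor series of $h$. The term $k=1$ equals $-\frac ix\sum_jA_jB_j\,h'(a_j)/p'(a_j)$.*

*Proof.* Consider first the approximating data, for which $\mathbf f=\Pi Y\mathbf s$. Let $\lambda$ be real and $|\mu-\lambda|\le2/x$.

If $d(\lambda)\ge4/x$, then $Y(\mu)=O(x^{2b})$, and $|w(\lambda)|^{1/2}\mathbf s(\mu)=O(x^b)$ by (4.1). If $|\lambda-a_j|\le4/x$, then (4.3) gives $\mathbf f(\mu)=O(x^{\Re\alpha_j+b})$. In both cases
$$|w(\lambda)|^{1/2}|\mathbf f(\mu)|\le Cx^{3b}\varpi(\lambda).$$
Cauchy's inequality bounds $\mathbf f'$ with an extra factor $x$. Together with (3.1), this gives (5.4) and the polynomial bounds.

For $d\ge2\rho$,
$$2\pi iR(\lambda,\lambda)=\mathbf s'\wedge\mathbf s+\Pi'\mathbf s\wedge\Pi\mathbf s,$$
and $\Pi'=O(x^{-1/4}/d)$ by (5.2). Using (4.1), we get (5.5).

For (5.6), approximate $h$ as in Section 4.1. Apply (3.3) on the curve at distance $2\rho$ from $[-q,q]$, where
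$$\operatorname{tr}(\chi'\sigma_3\chi^{-1})=2\mathcal C'+\operatorname{tr}(\Pi'\sigma_3\Pi^{-1}).$$
The first term gives $\frac1{2\pi i}\int\ell h'$. The second is evaluated by (5.3).

Finally, return to the original data. The approximation changes $\mathbf e,K,\delta K$ by $O(x^{-\infty})$ uniformly, and $\phi$ by $O(x^{-\infty})$ in $L^1$. For the approximating data, $I-R\phi$ has norm $O(x^C)$ on $C([-q,q])$. A Neumann series shows that the original operator is invertible. It also shows that $\mathbf f$, $R$ and the trace in (3.2) change by $O(x^{-\infty})$. All the estimates persist. ∎

## 6 Asymptotic behaviour of the determinant for small jumps

For real $\theta_j$, put $g_\theta=g+i\sum_j\theta_jh_j$.

**Proposition 6.1.** *Uniformly for $\ell$ and $g$ in bounded sets with $b\le1/24$,*
$$\frac{Z[e^\ell]}{\mathcal D[\ell]}\sim1+\sum_{k\ge1}x^{-k}\sum_{|m|\le2k,\ \sum m_j=0}c_{k,m}(\log x)\,\omega^m,\tag{6.1}$$
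*where $c_{k,m}$ is a polynomial of degree at most $k$. Replacing $g$ by $g_\theta$ multiplies $c_{k,m}$ by $e^{im\cdot\theta}$.*

Note that the term of index $k$ is $O(x^{-5k/6}\log^kx)$.

### 6.1 The $x$-derivative

Let $L=\log(Z/\mathcal D)$ and take $h=ip$ in (5.6). The integral and the term $k=1$ add up to $\partial_x\log\mathcal D$. The remaining terms are integrable at infinity, so $L$ has a limit $L_\infty$.

Integrate term by term. Do so by parts if $\sum m_jp(a_j)\ne0$, and directly otherwise. In the second case the power of $x$ has real part at most $-11k/12<-1$, so the degree in $\log x$ does not increase. We obtain
$$L\sim L_\infty+\sum_{k\ge1}x^{-k}\sum_{|m|\le2k}L_{k,m}(\log x)\,\omega^m,\qquad \deg L_{k,m}\le k.$$
Passing to $g_\theta$ multiplies the Taylor series of $\eta_j$ by $e^{i\theta_j}$. It therefore multiplies $T_{k,m}$ and $L_{k,m}$ by $e^{im\cdot\theta}$. After exponentiation, it remains only to prove that $e^{L_\infty}=1$.

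The coefficients can be computed from (5.1). Comparing with (5.6) for $h=ip$ and for $h=ih_j$ gives
$$\partial_x\sum_{k\ge1}L_{k,0}x^{-k}=\frac i2\sum_{k\ge2}x^{-k}\sum_j\operatorname{Res}_{a_j}(pT_{k,0}),\qquad 2m_jL_{k,m}=\operatorname{Res}_{a_j}T_{k,m}.\tag{6.2}$$

### 6.2 The constant term

We deform the data to a Toeplitz determinant without changing $e^{L_\infty}$.

*Variation of $p$ and $g$.* Along a segment, take $h=ix\,\delta p+\delta g$ in (5.6). The integral and the term $k=1$ give $\delta\log\mathcal D+O(1/x)$. The rest is $O(x^{-5/6}\log x)$. So $e^{L_\infty}$ is independent of $p$ and $g$.

*Variation of $\ell$.* Let $v\in\mathcal X$ vanish at both sides of every $a_j$, so that $v=O(d)$. Along $\ell+tv$ the $\beta_j$ are fixed. In the second formula (3.2), the set $d\le2\rho$ contributes $O(x^{1+6b}\rho^2)=O(x^{-1/12})$, by (5.4). On the remaining set we use (5.5). This gives, uniformly along the segment,
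$$\delta\log Z=\frac1{2\pi i}\int v\,(ixp'+g'+\ell_+'-\ell_-')+o(1).$$
By Parseval's formula,
$$\frac1{2\pi i}\int v\,(\ell_+'-\ell_-')=\frac1{4\pi^2}\int|k|\,\hat v(-k)\hat\ell(k)\,dk=\delta\mathcal E.$$
Hence $\delta L=o(1)$.

*The Toeplitz case.* We may now assume that $g=0$, that $p=2\arctan\lambda$, and that the $s_j^\pm$ are constant near $a_j$. In the variable $z=e^{ip}=\frac{1+i\lambda}{1-i\lambda}$, the function $\ell$ has the form (2.3). Moreover,
$$K(\lambda,\mu)=\sqrt{p'(\lambda)p'(\mu)}\ \frac{\sin\frac x2(p(\lambda)-p(\mu))}{2\pi\sin\frac12(p(\lambda)-p(\mu))}.$$
This is the Dirichlet kernel, so $Z=D_x(e^\ell)$ for integer $x$. By (2.4), it suffices to show that
$$\mathcal E_{\mathbb T}[\ell]=\mathcal E[\ell]+\sum_jA_jB_j\log p'(a_j).\tag{6.3}$$

Let $H$ be the harmonic extension of $\ell$. The regularised integral in $\mathcal E$ equals the conformally invariant area integral $\frac1\pi\int\partial H\,\bar\partial H$ over $\Im\lambda>\epsilon/2$. The regularised sum in $\mathcal E_{\mathbb T}$ equals the same integral over $|z|^2<1-\epsilon$.

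Near $a_j$, the boundary of the second region has height $\epsilon/(2p'(a_j))$ to leading order. There the integrand is $A_jB_j|\xi|^{-2}$ plus an integrable function. The region between the two boundaries thus contributes $A_jB_j\log p'(a_j)+o(1)$. The contribution away from the $a_j$ tends to zero. This proves (6.3) and Proposition 6.1. ∎

## 7 Arbitrary jumps

### 7.1 A polynomial bound

**Proposition 7.1.** *For $\ell$ and $g$ in bounded sets, there is a constant $c$ such that*
$$Z[e^\ell]=O\big(x^c|e^{x\langle\ell\rangle}|\big).$$
*If $K$ is changed on $[-q,q]^2$ by a kernel that is $O(x^{-\infty})$ with all its derivatives, then $Z[e^\ell]$ changes by $O(x^{-\infty}|e^{x\langle\ell\rangle}|)$.*

*Proof.* Write $\ell=\ell^\circ+v$. In this proof, $w,\phi,R$ refer to $\ell^\circ$, for which $b=0$. Define $\Theta=w^{1/2}Rw^{1/2}$ on $L^2(\mathbb R)$, and put $u_t=e^{tv}-1$. Then
$$Z[e^\ell]=Z[w]\det(I+u_1\Theta).$$
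For $u\in\mathcal X$, the operator $u\Theta$ is trace class, since $R$ is smooth. We first establish four estimates:
$$\|\Theta\|=O(1),\quad \|[\Theta,u]\|_2^2=O(\log x),\quad \|\Theta^2-\Theta\|_1=O(1),\quad \operatorname{tr}(v\Theta)=x\langle v\rangle+O(\log x).\tag{7.1}$$

*The first two estimates.* By (5.4), the part of $\Theta$ with either variable in $\{d\le1/x\}$ has bounded Hilbert–Schmidt norm. Off this set, $w^{1/2}\mathbf f$ is bounded. So (3.1) expresses the remaining part through the Hilbert transform and bounded multipliers. For piecewise smooth $u$ of compact support,
$$\iint\min(x^2,|\lambda-\mu|^{-2})\,|u(\lambda)-u(\mu)|^2\,d\lambda\,d\mu=O(\log x).$$
These facts give the first two estimates.

*The third estimate.* Let $P$ be the projection onto positive frequencies. Then $K=e_-(P-EPE^{-1})e_+$, and so
$$K^2-K=e_-\big[(1-P)EP\,E^{-1}+E\,PE^{-1}(1-P)\big]e_+.$$
Recall that $E=e^{ix\lambda}$ off a compact set and that $p'>0$. By non-stationary phase, $\hat E(k)$ and its derivatives are $O((x+|k|)^{-\infty})$ for $k\le0$. The same holds for the Fourier transform of $E^{-1}$ when $k\ge0$. Hence the two Hankel operators, and therefore $K^2-K$, have trace norm $O(x^{-\infty})$ between the Sobolev spaces $H^{-1}$ and $H^1$.

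From $R=(I-R\phi)K=K(I-\phi R)$ we get
$$\Theta^2-\Theta=w^{1/2}(I-R\phi)\,(K^2-K)\,(I-\phi R)w^{1/2}.$$
By Proposition 5.1 and (3.1), the outer factors have norm $O(x^C)$, as maps $H^1\to L^2$ and $L^2\to H^{-1}$. The third estimate follows.

*The fourth estimate.* By (3.2), $\operatorname{tr}(v\Theta)=\partial_t\log Z[we^{tv}]$ at $t=0$. Apply Proposition 6.1 on a small disc in $t$, and then Cauchy's inequality.

*The bound.* We now use a standard device from the theory of Toeplitz determinants [18, 19]. Put $X=e^{-v\Theta}(I+u_1\Theta)-I$. Differentiating $e^{-tv\Theta}(I+u_t\Theta)$ gives
$$X=\int_0^1e^{-tv\Theta}\,v(1-\Theta)u_t\Theta\,dt.$$
Modulo operators of bounded trace norm,
$$(1-\Theta)u_t\Theta\equiv(1-\Theta)[u_t,\Theta],\qquad \Theta v(1-\Theta)u_t\Theta\equiv[\Theta,v](1-\Theta)[u_t,\Theta].$$
The first relation gives $\|X\|_2^2=O(\log x)$.

To estimate $\operatorname{tr}X$, replace the last $\Theta$ in the integrand by $\Theta^2$, at a cost $O(1)$. Then use cyclicity and $\Theta e^{-tv\Theta}=e^{-t\Theta v}\Theta$. The second relation gives $\operatorname{tr}X=O(\log x)$.

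Carleman's inequality states that $|\det(I+X)|\le\exp(\Re\operatorname{tr}X+\frac12\|X\|_2^2)$. It yields
$$|\det(I+u_1\Theta+S)|\le Cx^c|e^{x\langle v\rangle}|\tag{7.2}$$
for $S=0$. The same bound holds whenever $\|S\|_1\le1$, since this changes $X$ by $O(1)$ in trace norm. Proposition 6.1 bounds $Z[w]$, and the first assertion follows.

*Perturbation of the kernel.* The perturbation multiplies $Z[w]$ by $1+O(x^{-\infty})$. It changes $R$ and its derivatives by $O(x^{-\infty})$. It therefore adds to $u_1\Theta$ an operator $S$ with $\|S\|_1=O(x^{-\infty})$. Apply (7.2) to $zS$ on $|z|\le\|S\|_1^{-1}$, and use Cauchy's inequality in $z$. ∎

### 7.2 An exact periodic decomposition

Let $\theta\in\mathbb R^{r-1}$ and $\theta_r=0$. Denote by $Z_\theta[\ell]$ the determinant $Z[e^\ell]$ with $g$ replaced by $g_\theta$, multiplied by
$$\exp\Big(-\frac1{2\pi}\sum_j\theta_j\int\ell h_j'\Big).$$
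Since $\int nh_j'=m_j$, we have the exact relation
$$Z_\theta[\ell+2\pi in]=e^{-im\cdot\theta}Z_\theta[\ell].\tag{7.3}$$

Choose $\Xi\in C_c^\infty((-2\pi,2\pi)^{r-1})$ whose translates by $2\pi\mathbb Z^{r-1}$ sum to $1$. Then $\Xi(0)=1$. Define the entire functional
$$\mathcal Z[\ell]=(2\pi)^{1-r}\int\Xi(\theta)\,Z_\theta[\ell]\,d\theta.$$
By (7.3), the numbers $\mathcal Z[\ell+2\pi in]$ are the Fourier coefficients of the periodisation of $\Xi Z_\theta[\ell]$. This periodisation is smooth and equals $Z[e^\ell]$ at $\theta=0$. Its Fourier series at $0$ is the absolutely convergent identity of Theorem 2.2(ii).

### 7.3 Proof of Theorem 2.2

Put $\ell_t=\ell^\circ+t(\ell-\ell^\circ)$ for $t\in\mathbb C$. Choose $\epsilon\in(0,1)$ such that $b\le1/24$ for $|t|\le\epsilon$. On this disc, Proposition 6.1 gives, uniformly on the support of $\Xi$,
$$Z_\theta[\ell_t]\sim\mathcal D[\ell_t]\sum_{k,m}x^{-k}c_{k,m}(\log x)\,\omega^me^{im\cdot\theta},\qquad c_{0,0}=1.\tag{7.4}$$

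*The expansion of $\mathcal Z$.* Integration against $\Xi$ keeps only the terms with $m=0$. So the function
$$f(x,t)=e^{-x\langle\ell_t\rangle}x^{-\tau[\ell_t]}\mathcal Z[\ell_t]$$
has the expansion $\mathcal B_0[\ell_t]\sum_kc_{k,0}(\log x)x^{-k}$ for $|t|\le\epsilon$. It is entire in $t$. By Proposition 7.1, it is polynomially bounded on every disc.

Lemma B.1 extends the coefficients and the expansion to all $t$. At $t=1$ this defines $\mathcal B_k[\ell]$. The leading coefficient is (2.1), by the identity theorem. The expansion is uniform on bounded sets, so its coefficients are entire in $\ell$. This completes the proof of (ii).

*The tail of the lattice sum.* Let
$$\mathcal T_M(x,t)=e^{-x\langle\ell_t\rangle}\Big(Z[e^{\ell_t}]-\sum_{|m|\le M}\mathcal Z[\ell_t+2\pi in]\Big).$$
By (7.3), the bracket is obtained by applying to $\theta\mapsto Z_\theta[\ell_t]$ a linear functional that is bounded in the supremum norm. This functional annihilates $e^{im\cdot\theta}$ for $|m|\le M$.

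Proposition 7.1 gives $\mathcal T_M=O(x^c)$ on $|t|\le2$. In (7.4) the terms with $k\le M/2$ are annihilated, so $\mathcal T_M=O(x^{c-M/3})$ on $|t|\le\epsilon$. The exponent $c$ does not depend on $M$. By the three circles theorem,
$$\mathcal T_M(x,1)=O(x^{c-\vartheta M/3}),\qquad \vartheta=\frac{\log2}{\log(2/\epsilon)}.$$

Now expand the finitely many remaining terms $\mathcal Z[\ell+2\pi in]$. The number $\langle2\pi in\rangle$ is purely imaginary, and $\Re\tau[\ell+2\pi in]$ is bounded above on $\Lambda$. This gives (2.2) and proves (i).

*Constant jumps.* If the $\beta_j(\lambda)$ are constant for $\ell$, they are constant for every $\ell_t$. For small $t$, put
$$\hat\omega_j=\eta_j(a_j)\,\Gamma(A_j+1)/\Gamma(B_j+1).$$
By (A.1) and (A.2), each Laurent coefficient of an entry of $W_{j,l}$ is $1$, $\hat\omega_j$ or $\hat\omega_j^{-1}$ times a polynomial. The variables of this polynomial are $\beta_j$ and the derivatives of $g+t_j^+-t_j^-$ at $a_j$. They are affine in $(\ell,g)$ and do not involve $x$.

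By (5.1) and (6.2), $L_{k,m}\omega^m$ is $\hat\omega^m$ times a polynomial in these variables. The factors $\hat\omega_j$ cancel in $c_{k,0}$, which is therefore a polynomial $C_k$. The identity $\mathcal B_k=\mathcal B_0C_k$ holds for small $t$, hence for all $t$. This proves (iii). ∎

## 8 Application to Toeplitz determinants

We prove Theorem 2.3. Fix a smooth cut-off $h_0$ that equals $1$ near $-1$ and is supported in an arc containing no $z_j$. Write $\ell=\ell'+\ell''$ with $\ell'=h_0\ell$. The function $\ell'$ is smooth, and it is the same for all the logarithms $\ell+2\pi in$.

Let $a=e^{\ell'}=a_+a_-$ be the Wiener–Hopf factorisation. We use two classical facts about such smooth symbols [18]. The Toeplitz matrices $\mathsf T_x(a)$ have uniformly bounded inverses for large $x$. Also,
$$D_x(a)=e^{x\hat\ell'_0+\mathcal E_{\mathbb T}[\ell']}\,(1+O(x^{-\infty})).$$

Let $P$ be the projection onto the powers $z^k$ with $k\ge0$. Put $P'=z^xPz^{-x}$ and $P_x=P-P'$. Then
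$$D_x(e^\ell)=D_x(a)\det\big[I+(e^{\ell''}-1)\,a\,\mathsf T_x(a)^{-1}P_x\big].$$
Following Widom's approximation of the inverse [19], consider
$$\mathsf S=a_+^{-1}Pa_-^{-1}-a_-^{-1}P'a_+^{-1}.$$
One has $P_xa\mathsf S=P_x$, and
$$(1-P)\mathsf S=-(1-P)a_-^{-1}P'a_+^{-1},\qquad P'\mathsf S=-P'a_+^{-1}(1-P)a_-^{-1}.$$
The last two operators involve Fourier coefficients of $a_\pm^{-1}$ of index at least $x$ in absolute value. Their kernels are therefore $O(x^{-\infty})$ with all derivatives. Hence $\mathsf T_x(a)^{-1}P_x=\mathsf S+O(x^{-\infty})$ in the same sense.

Now $a\mathsf S=a_-(P-EPE^{-1})a_-^{-1}$ with $E=z^xa_+/a_-$. In the variable $\lambda$ of Section 6.2, this is conjugate, by a multiplication operator, to the kernel $K$ with
$$p=2\arctan\lambda,\qquad g=\log(a_+/a_-).$$
Choose $q$ so large that $\ell''$ is supported inside $(-q,q)$. By Proposition 7.1, the last determinant equals $Z[e^{\ell''}]+O(x^{-\infty}|e^{x\langle\ell''\rangle}|)$.

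Apply parts (i) and (iii) of Theorem 2.2. At $\pm q$ we have $\alpha=\beta=0$. A shift with $m_1\ne0$ or $m_r\ne0$ makes $\mathcal B_0$ vanish, because $G(1+k)G(1-k)=0$ for every integer $k\ne0$. By (iii), such a shift contributes nothing at any order. The remaining shifts are those of Theorem 2.3.

Finally,
$$\mathcal E_{\mathbb T}[\ell]=\mathcal E_{\mathbb T}[\ell']+\mathcal E_{\mathbb T}[\ell'']+\frac1{2\pi i}\int\ell''\,dg.$$
Together with (6.3), this identifies the leading factor of each series as $\mathcal R[\ell+2\pi in]$. We take $c_k[\ell]=C_k$, which is polynomial in $\ell$ because $\ell''$ and $dg$ depend linearly on $\ell$. ∎

## Conclusion

The expansion of the GSK determinant is the sum of a single series over all logarithms of the symbol. This holds for smooth data, arbitrary jumps and interior Fisher–Hartwig singularities.

We have not treated a symbol that vanishes at an endpoint $\pm q$. There $\nu(\pm q)$ is infinite, so the conjectured series has no meaning and a different local analysis is needed. We also make no claim about the convergence of the series in $1/x$.

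## Appendix A. The confluent hypergeometric model

Let $\Phi$ and $\Psi$ be the Kummer and Tricomi functions, and put $U_{a,c}(z)=z^a\Psi(a,a+c;z)$. All branches are principal. We use three classical facts [20, §§13.2, 13.7].

First, locally uniformly in the parameters,
$$U_{a,c}(z)\sim\sum_{k\ge0}\frac{(a)_k(1-c)_k}{k!}(-z)^{-k},\qquad z\to\infty,\quad|\arg z|\le\pi.\tag{A.1}$$
Second, $\Psi(a,c;z)=O\big((1+|z|^{1-\Re c})\,|\log z|\big)$ as $z\to0$. Third, for $\Re\zeta\ne0$,
$$\frac{\Phi(a,a+c;i\zeta)}{\Gamma(a+c)}=\frac{(-i\zeta)^{-a}}{\Gamma(c)}U_{a,c}(i\zeta)+\frac{(i\zeta)^{-c}e^{i\zeta}}{\Gamma(a)}U_{c,a}(-i\zeta).$$

For $A+B=2\alpha$ with $\Re A,\Re B>-1$ and $\Re\alpha>-1/2$, define
$$\mathsf M=\begin{pmatrix}U_{B,A+1}(-i\zeta)&\dfrac{i\,\Gamma(A+1)}{\zeta\,\Gamma(B)}U_{A+1,B}(i\zeta)\\[2mm]\dfrac{-i\,\Gamma(B+1)}{\zeta\,\Gamma(A)}U_{B+1,A}(-i\zeta)&U_{A,B+1}(i\zeta)\end{pmatrix}.\tag{A.2}$$
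The connection formula with $(a,c)=(A+1,B)$ and $(A,B+1)$ gives
$$\mathsf M\begin{pmatrix}e^{i\zeta}(i\zeta)^{-B}\\(-i\zeta)^{-A}\end{pmatrix}=\boldsymbol\varphi(\zeta):=\frac1{\Gamma(1+2\alpha)}\begin{pmatrix}\Gamma(A+1)\,\Phi(A+1,1+2\alpha;i\zeta)\\\Gamma(B+1)\,\Phi(A,1+2\alpha;i\zeta)\end{pmatrix}.\tag{A.3}$$

Let $\mathbf m_1,\mathbf m_2$ be the columns of $\mathsf M$. Then $(-i\zeta)^A\mathbf m_1$ is holomorphic for $\Im\zeta>0$, and $(i\zeta)^B\mathbf m_2$ is holomorphic for $\Im\zeta<0$. Both are $O(|\zeta|^{-\kappa})$ at $0$, by the second fact.

By (A.3),
$$\det\mathsf M=(-i\zeta)^A\mathbf m_1\wedge\boldsymbol\varphi=e^{-i\zeta}(i\zeta)^B\boldsymbol\varphi\wedge\mathbf m_2.$$
So $\det\mathsf M$ is entire. It tends to $1$ at infinity, and hence equals $1$. Finally, (A.1) gives
$$\mathsf M_{11}=1+iAB/\zeta+O(\zeta^{-2}),\qquad \mathsf M_{22}=1-iAB/\zeta+O(\zeta^{-2}).\tag{A.4}$$

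## Appendix B. Continuation of complete expansions

**Lemma B.1.** *Let $f(x,t)$ be entire in $t$. Suppose that on each disc $|t|\le t_0$ it is uniformly $O(x^c)$, for some $c=c(t_0)\ge0$. Suppose also that, uniformly on some disc $|t|\le\epsilon$,*
$$f(x,t)\sim\sum_{k\ge0}f_k(\log x;t)\,x^{-k},$$
*where $f_k$ is a polynomial in $\log x$ of degree at most $d_k$ with bounded coefficients. Then these coefficients extend to entire functions of $t$, and the expansion holds locally uniformly in $\mathbb C$. Uniformity in further parameters is preserved.*

*Proof.* Fix $t_0>\epsilon$. By the three circles theorem, a holomorphic function that is $O(x^{-N})$ on $|t|\le\epsilon$ and $O(x^c)$ on $|t|\le2t_0$ is $O(x^{c-\vartheta N})$ on $|t|\le t_0$. Here $\vartheta>0$ depends only on $t_0/\epsilon$.

Let $y=\log x$, and let $\mathsf s$ be the shift $y\mapsto y+1$. Choose a polynomial $\mathcal Q$ with
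$$\mathcal Q(X)\equiv1\ \bmod(X-1)^{d_0+1},\qquad \mathcal Q(X)\equiv0\ \bmod(X-e^{-k})^{d_k+1}\quad(1\le k\le N).$$
Then $\tilde f=\mathcal Q(\mathsf s)f$ equals $f_0+O(e^{-Ny})$ on the small disc. It is $O(e^{cy})$ on $|t|\le2t_0$, with $c$ independent of $N$. For large $N$ we deduce that
$$(\mathsf s-1)^{d_0+1}\tilde f=O(e^{-y})\qquad\text{on }|t|\le t_0.$$

Sum this relation $d_0+1$ times from infinity, along integer $y$. This shows that $\tilde f$ is a polynomial in $y$ of degree at most $d_0$, with coefficients holomorphic in $|t|<t_0$, up to $O(e^{-y})$. On the small disc this polynomial must be $f_0$. As $t_0$ is arbitrary, $f_0$ extends to an entire function.

The function $x(f-f_0)$ again satisfies the hypotheses. By induction, every $f_k$ is entire.

The remainder $f-\sum_{k\le N}f_kx^{-k}$ is now $O(x^{-N})$ on the small disc and $O(x^{c+1})$ on $|t|\le2t_0$. It is therefore $O(x^{c+1-\vartheta N})$ on $|t|\le t_0$. Since $N$ is arbitrary, the expansion follows. ∎
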